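\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\Act}{\mathsf A}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\sure}{\mathsf{sure}}
\newcommand{\almost}{\mathsf{almost}}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of $\omega$-Regular Synchronization\\
in Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a strategy, a Markov decision process (MDP) produces a sequence of
distributions over its states. Doyen, Massart, and Shirmohammadi determined the
complexity of gathering all or almost all of the mass in one target set always,
once, infinitely often, or from some point on. They left combinations of these
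objectives open.

We consider all $\omega$-regular specifications whose atoms state that the mass is
gathered in a set. We prove that limit-sure winning is PSPACE-complete for this
whole class, which includes LTL with negation. This holds although a specification
can force almost all of the mass to behave like a probabilistic automaton, for which
limit-sure reachability is undecidable. Almost-sure winning is undecidable in
general, but PSPACE-complete for specifications that do not depend on finite
prefixes. For such specifications without negation, the two modes coincide.

Both upper bounds persist if the strategy must also satisfy a Boolean combination of
the four classical objectives in the sure mode. In particular, Boolean combinations
of synchronizing objectives are PSPACE-complete in each winning mode.
\end{abstract}

\section{Introduction}

A Markov decision process (MDP) can model a population of identical agents. Every
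agent runs the same strategy, and the probability $d_n(q)$ of being in state $q$
after $n$ steps is the fraction of the population found there. A specification then
constrains the sequence $d_0d_1\dots$ of distributions~\cite{KVAK10}. Few such
specifications are known to be decidable. Comparing the mass of a set with a rational
threshold is Skolem-hard already for Markov chains~\cite{AAOW15}.

Doyen, Massart, and Shirmohammadi~\cite{DMS19} identified a decidable family, the
\emph{synchronizing objectives}. These ask for $d_n(T)\ge1-\eps$ always ($\Box T$),
once ($\Diamond T$), infinitely often ($\Box\Diamond T$), or from some point on
($\Diamond\Box T$). Winning is \emph{sure} if $\eps=0$, \emph{almost-sure} if one
strategy works for all $\eps>0$, and \emph{limit-sure} if the strategy may depend on
$\eps$. Their algorithms treat one pattern and one target at a time, and they pose
conjunctions and Boolean combinations as open problems.

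We solve the problem for arbitrary $\omega$-regular patterns over any number of
targets. There is an apparent obstacle. Suppose that the state records the last
action, and let $T_a$ be the set of states reached by action $a$. The formula
$\Box\bigvee_aT_a$ says that all agents play the same action. It turns the MDP into a
probabilistic automaton, and whether such an automaton accepts words with probability
arbitrarily close to $1$ is undecidable~\cite{GO10}. We show that this obstacle
disappears in the limit-sure mode. The reason can be seen on three states.

\paragraph{Example}
Take states $p,x,q$, with initial state $p$. Action $a$ loops on $p$ and on $q$, and
leads from $x$ to $p$. Action $b$ leads from $p$ and from $q$ to $x$, and from $x$ to
$q$. Let $T=\{p,q\}$. Every path to $q$ leaves $T$, and yet
$\Box T\wedge\Diamond\{q\}$ is limit-sure winning. Each agent waits for a uniformly
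random time below $N$ and then plays $b$ twice, so the mass in $x$ never exceeds
$1/N$. Moving back and forth with growing $N$ wins
$\Diamond\Box T\wedge\Box\Diamond\{p\}\wedge\Box\Diamond\{q\}$ almost-surely. Pure
strategies win neither objective.
\medskip

Thus, whenever the population can wait, it can be rearranged a few agents at a time,
and the travelling agents need not obey the specification. The core of the paper is a
proof that these \emph{transfers} account for everything that can be achieved in the
limit.

\begin{table}[t]
\centering
\caption{Complexity of the membership problem.\label{tab}}
\smallskip
\begin{tabular}{|l|c|c|c|}\hline
Objectives & Sure & Almost-sure & Limit-sure\\\hline
$\Box T$, $\Diamond\Box T$ \cite{DMS19} & PTIME-C & PTIME-C & PTIME-C\\
$\Diamond T$, $\Box\Diamond T$ \cite{DMS19} & PSPACE-C & PSPACE-C & PSPACE-C\\\hline
Boolean combinations of these & PSPACE-C & PSPACE-C & PSPACE-C\\
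$\omega$-regular tail objectives & PSPACE-C & PSPACE-C & PSPACE-C\\
All $\omega$-regular objectives & PSPACE-C & undecidable & PSPACE-C\\\hline
\end{tabular}
\end{table}

\paragraph{Contribution}
Table~\ref{tab} gives an overview. A \emph{tail} objective is one that does not
depend on finite prefixes.
\begin{itemize}
\item \emph{Complexity.} Our main result is that limit-sure winning is
PSPACE-complete for all $\omega$-regular objectives (Theorem~\ref{th:limit}).
Almost-sure winning is PSPACE-complete for tail objectives
(Theorem~\ref{th:almost}). In both cases the strategy may also be required to satisfy
a Boolean combination of the four classical objectives surely. This answers the
question of~\cite{DMS19}.
\item \emph{Expressiveness.} Almost-sure and limit-sure winning coincide for all
negation-free tail objectives (Theorem~\ref{th:equal}). The cases $\Box\Diamond T$
and $\Diamond\Box T$ are proved in~\cite{DMS19}.
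\item \emph{Undecidability.} Neither the restriction to tail objectives nor the
restriction on sure objectives can be dropped (Theorem~\ref{th:undec}).
\end{itemize}

\paragraph{Related Works}
From~\cite{DMS19} we take the model, the PSPACE lower bounds, and the idea of
counting time modulo the period of the predecessor operator. Doyen~\cite{Doy23}
extends the sure and almost-sure results to stochastic games. Doyen and van den
Bogaard~\cite{DB22} study the negations of single synchronizing objectives. For
$\omega$-regular specifications with quantitative atoms, Akshay, Neysari, and
\v{Z}ikeli\'c~\cite{ANZ25} give certificates and a template-based search, which is
not a decision procedure. Boolean combinations of objectives on paths, rather than on
distributions, are solved in~\cite{BGR20}.

Iterating idempotent loops is a standard way to approach value~$1$ in probabilistic
automata, where it is complete only for subclasses such as leaktight
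automata~\cite{FGKO15}. Separating a bulk from a few exceptional agents also occurs
in the control of finite populations~\cite{CFO20}, where all agents receive the same
action. Lemma~\ref{lem:ref} is in the spirit of Blackwell's decomposition of
non-homogeneous Markov chains~\cite{Bla45}.

\section{Markov Decision Processes and Synchronizing Properties}

An MDP $\M=\langle Q,\Act,\delta\rangle$ has finite sets of states and actions, and
$\delta(q,a)$ is a distribution over $Q$ with support $\post(q,a)$. Let $\eta$ be the
least positive transition probability, and let
\[
\Pre(X)=\{q\mid\exists a:\post(q,a)\subseteq X\},\qquad \Pre_V(X)=V\cap\Pre(X).
\]
We fix an initial distribution $d_0$. A strategy maps finite paths to distributions
over actions. Its \emph{outcome} is the sequence $\bar d=d_0d_1\dots$ of the
distributions of the state.

The outcome is unchanged if the $n$-th action is drawn from its conditional law given
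the $n$-th state~\cite{DS66}. So we may assume that a given strategy is
\emph{counting}, that is, a sequence of maps $\alpha_n$ from states to distributions
over actions. To construct a strategy, we describe one agent, who may toss private
coins and remember them.

We use two classical facts on finite MDPs~\cite{BK08}.
\begin{itemize}
\item[(F1)] Let $A$ be the set of states from which $Y$ can be reached with
probability $1$. Every state of $A$ has a path to $Y$ using only actions whose
successors all lie in $A$. There is $\gamma>0$ such that, from outside $A$, no
strategy reaches $A$ with probability above $1-\gamma$.
\item[(F2)] An \emph{end component} is a nonempty set $E$ in which any two states,
equal or not, are joined by a nonempty path of actions whose successors all lie in
$E$. The maximal end components are disjoint. Under every strategy, the agent almost
surely ends up staying in one of them.
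\end{itemize}

\subsection{Objectives}

A \emph{literal} is $T$ or $\neg T$, where $T\subseteq Q$. An \emph{objective} is an
LTL formula in negation normal form over literals, or a nondeterministic B\"uchi
automaton whose transitions carry conjunctions of literals. Making more literals true
preserves an objective. It is a \emph{tail} objective if its truth is unaffected by
changing the values of literals at finitely many positions. Examples are
$\Box\Diamond\psi$ and $\Diamond\Box\psi$ for any formula $\psi$, and their Boolean
combinations.

We write $\bar d\models_{\eps,c}\varphi$ if $\varphi$ holds when, at position $n$,
\[
T\text{ means }d_n(T)\ge1-\eps,\qquad\neg T\text{ means }d_n(T)\le1-c .
\]
The outcome satisfies $\almost(\varphi)$ if there is $c>0$ such that
$\bar d\models_{\eps,c}\varphi$ for all $\eps>0$. It satisfies $\sure(\varphi)$ if
$\varphi$ holds when $T$ means $d_n(T)=1$ and $\neg T$ means $d_n(T)<1$. For
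negation-free $\varphi$, the constant $c$ plays no role, and $\almost(\neg\varphi)$ is
the negation of $\almost(\varphi)$.

The \emph{basic} objectives are those of~\cite{DMS19}. They are $\Box T$,
$\Diamond T$, $\Box\Diamond T$, $\Diamond\Box T$, and their \emph{max variants}, in
which $T$ is replaced by $\bigvee_{q\in T}\{q\}$.

It is convenient to replace distributions by sets. For sequences of sets, write
$(\bar S,\bar C)\models\varphi$ if $\varphi$ holds when $T$ means $S_n\subseteq T$ and
$\neg T$ means $C_n\not\subseteq T$.

\begin{lemma}\label{lem:sets}
Let $\bar d$ be an outcome and $\varphi$ an objective.
\begin{itemize}
\item[(a)] If $(\bar S,\bar C)\models\varphi$, and for all $n$ we have
$d_n(S_n)\ge1-\eps$ and $d_n\ge c$ on $C_n$, then $\bar d\models_{\eps,c}\varphi$.
\item[(b)] If $\bar d\models_{\eps,c}\varphi$, then $(\bar S,\bar C)\models\varphi$
for $S_n=\{q\mid d_n(q)>\eps\}$ and $C_n=\{q\mid d_n(q)\ge c/|Q|\}$. Moreover
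$d_n(S_n)\ge1-|Q|\eps$.
\item[(c)] For a tail objective, $\almost(\varphi)$ holds if and only if there are
$c>0$ and $(\bar S,\bar C)\models\varphi$ with $d_n(S_n)\to1$ and with $d_n\ge c$ on
$C_n$ for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b), and the ``if'' direction of (c), follow from monotonicity. For the
other direction, fix a B\"uchi automaton for $\varphi$ with $m$ states. For each $k$,
take an accepting run on the sequence given by (b) for $\eps=1/k$. Among any $m+1$ of
these runs, two are in the same state at infinitely many positions. By Ramsey's
theorem, infinitely many of the runs meet pairwise infinitely often. Follow the first
of them until it has visited an accepting state, switch to the second at a later
meeting, and so on. The resulting run is accepting, and the sequence it reads is as
required.
\end{proof}

\subsection{Membership problems}

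An \emph{exact condition} is a positive Boolean combination of statements
$\sure(\psi)$, where $\psi$ is basic or has only negated atoms. This includes all
Boolean combinations of sure basic objectives. Given an exact condition $\Xi$,
possibly trivial, and an objective $\varphi$, we say that $\M$ is
\begin{itemize}
\item \emph{almost-sure winning} if some outcome satisfies $\Xi$ and
$\almost(\varphi)$;
\item \emph{limit-sure winning} if there is $c>0$ such that, for every $\eps>0$, some
outcome $\bar d$ satisfies $\Xi$ and $\bar d\models_{\eps,c}\varphi$.
\end{itemize}
The \emph{membership problems} ask whether this is the case. By guessing a disjunct,
we may assume that $\Xi$ is a conjunction.

The max variants of $\sure(\Diamond T)$ and $\sure(\Box\Diamond T)$ are disjunctions
over singleton targets, so they need no separate treatment. The other two max
variants force the distributions to be Dirac from some point on. We call them
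\emph{Dirac conditions}, and exclude them until the proofs of
Theorems~\ref{th:almost} and~\ref{th:limit}.

An LTL formula has an equivalent B\"uchi automaton whose states have polynomial
length and whose transitions can be checked in polynomial time~\cite{VW94}. This
settles the sure mode.

\begin{lemma}\label{lem:sure}
Deciding whether some outcome satisfies a given conjunction of statements
$\sure(\varphi)$, for arbitrary objectives $\varphi$, is in PSPACE.
\end{lemma}

\begin{proof}
These statements depend only on the sequence of supports. A support $P$ can be
followed by $P'$ if and only if $P'$ is the union of the sets $\post(q,a)$ for a
nonempty choice of actions at each $q\in P$. We search for an accepting lasso in the
product of this graph with the automata.
\end{proof}

\subsection{Corridors and monitors}

A \emph{corridor} is a finite or infinite sequence of sets with
$Z_n\subseteq\Pre(Z_{n+1})$. An action $a$ is \emph{safe} at $q\in Z_n$ if
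$\post(q,a)\subseteq Z_{n+1}$. A \emph{path in} the corridor uses only safe actions.
To \emph{follow} the corridor is to play the safe actions uniformly at random.

Let $\bar Z$ be an infinite corridor with $\Supp(d_0)\subseteq Z_0$, and let $P_n$ be
the supports obtained by following it. The corridor is \emph{good} if these supports
satisfy $\Xi$. A strategy that stays in $\bar Z$ plays only safe actions, so
$\Supp(d_n)\subseteq P_n$. Equality holds if, in addition, a private coin makes the
agent follow $\bar Z$ up to time $n$ with positive probability.

The \emph{monitor} for $(\Xi,\varphi)$ is a B\"uchi automaton whose states $s$ carry
four sets $Z(s)$, $P(s)$, $S(s)$, $C(s)$, with $S(s)\subseteq Z(s)$. Its transitions
satisfy $Z(s)\subseteq\Pre(Z(s'))$. Its accepting runs carry exactly the sequences in
which $\bar Z$ is a good corridor, $\bar P$ is its sequence of supports, and
$(\bar S,\bar C)\models\varphi$. We obtain it by updating $P$ and running the automata
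for $\Xi$ and $\varphi$ in parallel. Its states have polynomial length.

For a path $\pi=s_0\dots s_m$ of the monitor, let
\[
\Phi_\pi=\Pre_{S(s_0)}\circ\dots\circ\Pre_{S(s_{m-1})} .
\]
Thus $\Phi_\pi(X)$ is the set of states from which an agent can surely stay in the
sets $S(s_t)$, $t<m$, and end in $X$. A \emph{loop} is a path with $m\ge1$ and
$s_m=s_0$, and one traversal of it is a \emph{turn}. A corridor $X_0\dots X_m$ along a
loop is \emph{cyclic} if $X_m=X_0$. It \emph{lies in $S$} if $X_t\subseteq S(s_t)$ for
all $t$, and likewise for $Z$. A set $B$ starts a cyclic corridor in $S$ along
$\omega$ if and only if $B\subseteq\Phi_\omega(B)$.

\section{Exact Conditions}

A travelling agent may ignore $\varphi$, but it must respect $\Xi$. We show that $\Xi$
restricts it in a way that changes only a bounded number of times.

\begin{lemma}\label{lem:period}
There is $r\ge1$ with the following property, for all $V,X\subseteq Q$, $q\in Q$ and
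$k\ge1$. Some strategy from $q$ stays in $V$ before time $kr$ and has support $X$ at
time $kr$ if and only if this holds for $k=1$. In particular,
$\Pre_V^{kr}=\Pre_V^{r}$.
\end{lemma}

\begin{proof}
Let $\Sigma_m$ be the set of pairs $(q,X)$ that can be realized in $m$ steps within
$V$. Then $(q,X)\in\Sigma_{m+1}$ if and only if $q\in V$ and, for some nonempty set of
actions at $q$, the set $X$ is a union of sets $X_y$ with $(y,X_y)\in\Sigma_m$, one
for each successor $y$. So $\Sigma_{m+1}$ is a function of $\Sigma_m$, and the
sequence is ultimately periodic. Take for $r$ a large common multiple of the periods
over all $V$.
\end{proof}

The multiples of $r$ are called \emph{boundaries}, and they cut time into
\emph{blocks}. A \emph{type} is a pair $(V,Z)$ with $Z=\Pre_V^r(Z)$. A \emph{block
strategy} from $q\in Z$ plays for $r$ steps, stays in $V$, and ends in $Z$. Let
$\M_{V,Z}$ be the finite MDP with state space $Z$ whose actions are the pure block
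strategies. By Lemma~\ref{lem:period}, a strategy over several blocks can be
\emph{shortened} to one block with the same final support.

A block of a corridor is \emph{standard}, of type $(V,Z)$, if its sets are
$\Pre_V^{r}(Z),\Pre_V^{r-1}(Z),\dots,Z$. Let $h$ be the number of basic conjuncts of
$\Xi$.

\begin{lemma}\label{lem:regular}
Let the outcome $\bar d$ satisfy $\Xi$, and let $\ell\ge1$. There is a good corridor
with $\Supp(d_n)\subseteq Z_n$ for all $n$ that is \emph{regular} in the following
sense.
\begin{itemize}
\item[(i)] Removing at most $2h$ blocks leaves at most $h+1$ intervals, called
\emph{epochs}. Each epoch has a type $(V,Z)$, with $Z_n\subseteq V$ throughout its
blocks and $Z_n\subseteq Z$ at their boundaries.
\item[(ii)] The blocks of an epoch are standard of its type. The only exceptions are
pairs of consecutive blocks in the last epoch, whose distances are at least $\ell$
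blocks and tend to infinity.
\item[(iii)] In the last epoch, $Z=\Pre_V^r(Z_\infty)$, where $Z_\infty$ is the set of
states with positive mass at infinitely many boundaries.
\end{itemize}
\end{lemma}

\begin{proof}
For each conjunct $\sure(\Diamond T)$, choose a \emph{witness time} at which
$d_n(T)=1$. For each conjunct $\sure(\Diamond\Box T)$, choose a witness time from
which on $d_n(T)=1$. Let $V_n$ be the intersection of the targets of the conjuncts
$\sure(\Box T)$ and of those conjuncts $\sure(\Diamond\Box T)$ whose witness time is
at most $n$. Let $V$ be its final value.

Take a boundary $N$ after all witness times such that $\Supp(d_n)\subseteq Z_\infty$
at all boundaries $n\ge N$. Put $Z=\Pre_V^r(Z_\infty)$. Then $Z_\infty\subseteq Z$,
and $(V,Z)$ is a type. Take a boundary $N'$ such that every state of $Z_\infty$ has
positive mass at some boundary in $[N,N']$.

For each conjunct $\sure(\Box\Diamond T)$, \emph{select} infinitely many times after
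$N'+r$ at which $d_n(T)=1$. Space the selected times widely enough for (ii). Let $U_n$
be the intersection of $V_n$ with the targets for which $n$ is a witness time or a
selected time. Then $\Supp(d_n)\subseteq U_n$.

Put $Z_n=Z$ at every boundary $n\ge N$ whose block contains no selected time. Define
the other sets backwards by $Z_n=U_n\cap\Pre(Z_{n+1})$. Backward induction gives
$\Supp(d_n)\subseteq Z_n$.

We check that the recurrence also holds where we put $Z_n=Z$. Only the block before a
selected time needs an argument. Let $W$ be the set at its end, so that $W\subseteq Z$.
Every state of $Z_\infty$ has positive mass at an earlier boundary in $[N,N']$, from
which the given strategy leads surely to $W$ within $V$. By Lemma~\ref{lem:period},
$Z_\infty\subseteq\Pre_V^r(W)$. Therefore
\[
Z=\Pre_V^r(Z_\infty)\subseteq\Pre_V^r(W)\subseteq\Pre_V^r(Z)=Z .
\]

Remove the blocks that contain a witness time, and their predecessors. Properties (i)
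and (ii) follow because $\Pre_{V'}^r$ is idempotent for every $V'$. Finally,
$\Supp(d_n)\subseteq P_n\subseteq U_n$. The second inclusion gives the basic conjuncts
of $\Xi$, and the first gives those with only negated atoms.
\end{proof}

Two consequences will be used often. Within an epoch, the given strategy acts as a
strategy of $\M_{V,Z}$. Also, every sufficiently long stretch of time contains $\ell$
consecutive standard blocks of one epoch, and the length needed depends only on
$\ell$, $h$ and $r$.

\section{Limit-Sure Winning without Negation}\label{sec:pos}

In this section $\varphi$ is negation-free, and the sets $C(s)$ are ignored. We reduce
limit-sure winning to a B\"uchi condition in a finite graph $H$.

The vertices of $H$ are the pairs $(s,B)$ with $B\subseteq S(s)$. The set $B$ is meant
to hold almost all of the mass. A vertex is \emph{initial} if $s$ is initial and
$\Supp(d_0)\subseteq B$. There are two kinds of edges.
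\begin{itemize}
\item A \emph{step} leads from $(s,B)$ to $(s',B')$ if $s\to s'$ is a transition and
$B\subseteq\Pre(B')$.
\item A \emph{transfer} leads from $(s,B)$ to $(s,B')$ if there is a loop $\omega$ at
$s$ with the following two properties. First, $B\subseteq\Phi_\omega(B)$ and
$B'\subseteq\Phi_\omega(B')$. Second, some set $A\supseteq B$ starts a cyclic corridor
in $Z$ along $\omega$, in which every state of $A$ has a path to $B'$.
\end{itemize}
An infinite path is \emph{accepting} if it starts in an initial vertex and visits
accepting states of the monitor infinitely often.

\subsection{From paths to strategies}

\begin{lemma}\label{lem:sound}
If $H$ has an accepting path, then $\M$ is limit-sure winning.
\end{lemma}

\begin{proof}
We first implement one transfer with tolerance $\eps'\le1/4$. Following the corridor
of $A$ for one turn leads from any state of $A$ to $B'$ with probability at least some
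$p>0$. Choose $N_2\ge1$ with $(1-p)^{N_2}\le\eps'$, choose $N_1\ge N_2/\eps'$, and
repeat $\omega$ for $N_1+N_2$ turns.

An agent in $B$ draws its departure uniformly among the first $N_1$ turns. Until then
it \emph{waits}, following the cyclic corridor of $B$. Then it \emph{travels},
following the corridor of $A$ until it is in $B'$ at the end of a turn. From there it
follows the cyclic corridor of $B'$. An agent that has not arrived after $N_2$ turns
is \emph{lost}, and follows the corridor $Z$ from then on.

The agent gets lost with probability at most $\eps'$. At any given time it travels
with probability at most $N_2/N_1\le\eps'$. Otherwise it is in $S$.

Now let $0<\eps\le1$. Implement the $j$-th transfer of the path, $j\ge1$, with
tolerance $\eps2^{-j-2}$. This expands the path into an accepting run $s_0s_1\dots$ of
the monitor. On a step, the agent plays uniformly among the actions that lead into the
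next set $B'$. With probability $\eps/4$, it is declared lost from the start. The
supports of the outcome are then the sets $P(s_n)$, so $\Xi$ holds. Moreover
$d_n(S(s_n))\ge1-\eps$ for all $n$, and Lemma~\ref{lem:sets}(a) applies.
\end{proof}

\subsection{From strategies to paths}

Fix a counting strategy and an accepting run $s_0s_1\dots$ that carries a regular
corridor for its outcome. The \emph{error} at time $n$ is $1-d_n(S(s_n))$. Write
$\Phi_{t,t'}$ for the operator of the segment $s_t\dots s_{t'}$.

A \emph{$K$-schedule} is a sequence of boundaries $t_0<t'_0\le t_1<t'_1\le\cdots$ with
$t_0\le K$ and $t_{j+1}-t_j\le K$, such that each segment
$\omega_j=s_{t_j}\dots s_{t'_j}$ is a loop, consists of standard blocks of one epoch,
and has an idempotent operator $\Phi_{\omega_j}$.

We plan one transfer at each loop and compute backwards where the mass should be. With
$(V,Z)$ the type of the epoch of $\omega_j$, consider the equations
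\begin{equation}\label{eq:back}
\begin{aligned}
Y_j&=\Phi_{t_j,t_{j+1}}(X_{j+1}),\\
A_j&=\{q\mid Y_j\text{ can be reached from }q\text{ with probability }1
\text{ in }\M_{V,Z}\},\\
X_j&=\Phi_{\omega_j}(A_j).
\end{aligned}
\end{equation}
The danger is that the mass outside these sets grows by a constant factor at every
loop. It does not, because the sets $A_j$ are monotone in $j$.

\begin{lemma}\label{lem:back}
Suppose that all errors are at most $\eps$, and fix a $K$-schedule. Then
\eqref{eq:back} has a solution with the following properties.
\begin{itemize}
\item[(a)] $Y_j\subseteq X_j\subseteq A_j\subseteq\Pre_V^r(A_j)$. If $\omega_j$ and
$\omega_{j+1}$ lie in the same epoch, then $A_j\subseteq A_{j+1}$.
\item[(b)] $H$ has an infinite path that takes steps along the run and, at each time
$t_j$, a transfer from $(s_{t_j},X_j)$ to $(s_{t_j},Y_j)$ with loop $\omega_j$ and
$A=A_j$.
\item[(c)] At each vertex of this path, the mass outside its set is at most $L\eps$,
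where $L$ depends only on $\M$, $h$ and $K$.
\end{itemize}
\end{lemma}

\begin{proof}
We solve the equations for $j<J$, starting from $X_J=S(s_{t_J})$, with a bound $L$
independent of $J$. K\"onig's lemma then gives an infinite solution.

\emph{Proof of (a).} The segment from $t_j$ to $t_{j+1}$ begins with $\omega_j$. By
idempotence, $\Phi_{\omega_j}(Y_j)=Y_j$ and $\Phi_{\omega_j}(X_j)=X_j$. Since
$Y_j\subseteq A_j$, we get $Y_j\subseteq X_j$. Staying in $S$ is a way of staying in
the corridor $Z$. So from $X_j$ one reaches $A_j$ surely in $\M_{V,Z}$, which gives
$X_j\subseteq A_j$. Shortening gives $Y_j\subseteq\Pre_V^r(Y_j)$, and with (F1) this
gives $A_j\subseteq\Pre_V^r(A_j)$. If the next loop lies in the same epoch, then from
$Y_j$ one reaches $X_{j+1}\subseteq A_{j+1}$ surely in $\M_{V,Z}$. Hence
$Y_j\subseteq A_{j+1}$, and so $A_j\subseteq A_{j+1}$.

\emph{Proof of (b).} The steps use the sets $\Phi_{n,t_j}(X_j)$, where $t_j$ is the
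next scheduled time. For the transfer, use the corridor
$A_j,\Pre_V^{r-1}(A_j),\dots,\Pre_V(A_j),A_j$ in every block of $\omega_j$. It lies in
$Z$ because the blocks are standard. By (F1) and shortening, every state of $A_j$ has
a block strategy whose final support lies in $A_j$ and meets $Y_j$. This gives a path
to $Y_j$ in the first block. It extends through the other blocks because
$Y_j\subseteq\Pre_V^r(Y_j)$.

\emph{Proof of (c).} From a state outside $\Pre(X)$, every action leads outside $X$
with probability at least $\eta$. Therefore
$d_n(Q\setminus\Pre_{S(s_n)}(X))\le\eps+d_{n+1}(Q\setminus X)/\eta$. With
$L_0=K\eta^{-K}$, it follows for $t\le t'\le t+K$ that
\begin{equation}\label{eq:leak}
d_t(Q\setminus\Phi_{t,t'}(X))\le L_0\bigl(\eps+d_{t'}(Q\setminus X)\bigr).
\end{equation}
Let $x_j=d_{t_j}(Q\setminus X_j)$ and $y_j=d_{t_j}(Q\setminus Y_j)$. Then
$x_j\le y_j\le L_0(\eps+x_{j+1})$.

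By (a), the indices below $J$ split into at most $(h+1)(|Q|+1)$ intervals on which the
epoch and the set $A_j$ are constant. Let $j<k$ lie in one interval. Take a constant
$\gamma$ in (F1) that serves for all types and all targets. Of the mass outside $A_j$
at time $t'_j$, a fraction at least $\gamma$ is still outside $A_j=A_k\supseteq Y_k$
at time $t_k$. By \eqref{eq:leak},
\[
x_j\le L_0\bigl(\eps+d_{t'_j}(Q\setminus A_j)\bigr)\le L_0(\eps+y_k/\gamma).
\]
So there is a constant $L_1\ge1$ such that $\eps+x_j\le L_1(\eps+x_{k+1})$ whenever
$j\le k$ lie in one interval, however long it is. As $x_J\le\eps$, we obtain
$x_j\le2L_1^{(h+1)(|Q|+1)}\eps$ for all $j$. One more application of \eqref{eq:leak}
bounds the mass at the other vertices.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\M$ is limit-sure winning, then $H$ has an accepting path.
\end{lemma}

\begin{proof}
Colour a pair of boundaries $t<t'$ by $(s_t,\Phi_{t,t'})$. There are finitely many
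colours. By Ramsey's theorem there is $\ell$, depending only on $\M$ and the monitor,
such that any $\ell$ boundaries contain a monochromatic triple $t<t'<t''$. For such a
triple, $s_t=s_{t'}$ and $\Phi_{t,t'}$ is idempotent.

For every $\eps>0$, Lemmas~\ref{lem:sets}(b) and~\ref{lem:regular} give a strategy and
an accepting run with a regular corridor and errors at most $\eps$. This run has a
$K$-schedule, where $K$ does not depend on $\eps$. Choose $\eps$ so that $L\eps$ is
below every positive value of $d_0$. Then the path of Lemma~\ref{lem:back} starts in
an initial vertex. It passes through all states of the run, so it is accepting.
\end{proof}

\subsection{Tail objectives}

\begin{theorem}\label{th:equal}
For a negation-free tail objective and the trivial exact condition, an MDP is
limit-sure winning if and only if it is almost-sure winning.
\end{theorem}

\begin{proof}
Suppose that $\M$ is limit-sure winning. Repeat the proof of Lemma~\ref{lem:complete}
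with the corridor $Z_n=Q$, which has a single epoch, of type $(Q,Q)$. The sets $A_j$
increase, so they equal some set $A$ for all $j\ge j_0$. The initial mass can be led
surely into $X_0\subseteq A$ at time $t_0$. Since $A\subseteq\Pre^r(A)$, it can be
kept in $A$ at all later boundaries.

Do this until time $t_{j_0}$, and declare all agents lost. Then play as in
Lemma~\ref{lem:sound}, with tolerances $\eps_j\to0$ and with two changes. Lost agents
follow the corridor of $A$. During the $j$-th transfer, a lost agent that is in $Y_j$
at the end of a turn rejoins the others. After this transfer the lost mass is at most
$\eps_j$. So the errors tend to $0$ along an accepting run, and
Lemma~\ref{lem:sets}(c) applies. The converse is immediate.
\end{proof}

\section{Almost-Sure Winning}\label{sec:almost}

Negation requires the mass of some states to stay above a constant forever. Repeating
a loop may drain those states, so we need loops that keep the mass in place. We also
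divide the population into at most $|Q|$ groups, and each transfer spreads a group
afresh over its states.

\subsection{Rounds}

A \emph{flow} along a path of the monitor gives a nonempty set of actions for each
position and each state. An agent follows it by playing these actions uniformly.
Started from a set $D$, a flow has a support at each position. It also has a
\emph{relation}, which links each state of $D$ to the final states that it can reach.
The flow \emph{lies in $S$} if its support at each position $t$ is contained in
$S(s_t)$. A family of flows \emph{covers $C$} if, at each position $t$, the union of
their supports contains $C(s_t)$.

A \emph{station} is a tuple $(s,D^1,\dots,D^k)$ with $1\le k\le|Q|$ and nonempty sets
$D^i\subseteq S(s)\cap P(s)$. A \emph{round} from it to a station
$(s',F^1,\dots,F^k)$ consists of a nonempty path $\pi$ from $s$ to $s'$, a loop
$\omega$ at $s'$, and the following data for each $i$.
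\begin{itemize}
\item[(R1)] A flow in $S$ along $\pi$ from $D^i$. Its final support is called $B^i$.
\item[(R2)] A flow in $S$ along $\omega$ from $F^i$, whose relation is an equivalence
relation on $F^i$.
\item[(R3)] Sets $B^i\subseteq X^i\subseteq A^i$ with $X^i\subseteq\Phi_\omega(X^i)$,
and a cyclic corridor in $Z$ along $\omega$ that starts with $A^i$. In this corridor,
every state of $A^i$ has a path to every state of $F^i$.
\end{itemize}
We require that the flows (R1) cover $C$, and that the flows (R2), started from the
sets $B^i\cap F^i$, cover $C$.

The round is \emph{accepting} if $\pi$ contains an accepting state. It is
\emph{recovering} if every state of $Z(s')$ has a path to $\bigcup_iF^i$ in the
corridor $Z$ along $\omega$. There are finitely many stations, so in an infinite
sequence of rounds we may assume that only finitely many different rounds occur.

\begin{lemma}\label{lem:play}
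Fix an infinite sequence of rounds, and tolerances $\eps_j\le1/4$ with sum at most
$1/2$. Suppose that group $i$ starts in $D^i$, with mass at least $\lambda$ in each of
its states. If the loops are repeated often enough, the groups can stay in $Z$ and
achieve the following.
\begin{itemize}
\item[(a)] In round $j$, an agent gets lost with probability at most $\eps_j$, and at
any given time it travels with probability at most $\eps_j$. The other agents are in
$S$.
\item[(b)] At all times, each state of $C$ holds mass at least $\kappa\lambda$, where
$\kappa>0$ depends only on the rounds.
\end{itemize}
\end{lemma}

\begin{proof}
Group $i$ follows (R1) along $\pi$. It then performs a transfer as in
Lemma~\ref{lem:sound}, with these changes. An agent in $B^i\cap F^i$ waits by
following (R2), and the other agents wait in the cyclic corridor of $X^i$. On
departure, an agent draws a target uniformly in $F^i$. It travels in the corridor of
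$A^i$, which contains $F^i$, until it is at its target at the end of a turn. From then
on it follows (R2). For large $N_2$ and $N_1\ge N_2/\eps_j$, this gives (a).

For (b), say that a mass is \emph{substantial} if it is at least $\lambda$ times a
positive constant independent of $j$ and of the tolerances. Each group keeps at least
half of its mass forever. The matrix of one turn of (R2) is positive on each
equivalence class. So an agent following (R2) is back in its starting state, after any
number of turns, with probability at least the least positive entry of this matrix.

Consider the start of turn $u\ge N_1/2$, or the end of the last turn. At least a
quarter of the group departed $N_2$ or more turns earlier, and each of these agents
has reached its target with probability at least $3/4$. So every state of $F^i$ holds
substantial mass that follows (R2). This bound uses only the total mass of the group,
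so it does not deteriorate from round to round.

It follows that every round starts with substantial mass in each state of $D^i$. The
same then holds on all supports of (R1), including $B^i$. During a turn $u<N_1/2$, at
least a quarter of the agents that arrived in each state of $B^i\cap F^i$ are still
waiting. So these states hold substantial mass at the start of the turn. The covering
conditions now give (b) at every position.
\end{proof}

\subsection{Loops that keep the mass in place}

Fix $c>0$. A \emph{trajectory} is a sequence $x=(s_n,\alpha_n,d^x_n)_{n\ge0}$, where
$(s_n)$ is a path of the monitor and $d^x_{n+1}$ is the image of $d^x_n$ under
$\alpha_n$. Trajectories form a compact space in the product topology. Let $\sigma$ be
the shift by one block.

A trajectory is \emph{ideal} if its blocks are all standard of one type and, for all
$n$, we have $d^x_n(S(s_n))=1$ and $d^x_n\ge c$ on $C(s_n)$. The ideal trajectories
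form a closed $\sigma$-invariant set.

A \emph{reference} is an ideal trajectory $x$ together with an initial segment
$\omega$ of whole blocks, such that:
\begin{itemize}
\item $\omega$ is a loop and $\Phi_\omega$ is idempotent;
\item the actions that $x$ plays with positive probability form a flow along $\omega$
whose relation, from $D=\Supp(d^x_0)$, is an equivalence relation on $D$.
\end{itemize}

\begin{lemma}\label{lem:ref}
The orbit closure of every ideal trajectory contains a reference.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, the orbit closure contains a minimal closed invariant set, and
all points of that set are recurrent~\cite{Fur81}. Choose $x$ in it so that
$D=\Supp(d^x_0)$ has maximal size, and put $d=d^x_0$. Let $\Pi_m$ and $\Phi_m$ be the
transition matrix and the operator of the first $m$ blocks of $x$.

Consider the pairs $(\Pi,\Phi)$ that are limits of $(\Pi_m,\Phi_m)$ along some sequence
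$m\to\infty$ with $\sigma^mx\to x$. They exist by compactness. They are closed under
products: use times $m+m'$, with $m'$ from the second sequence and with $m$ from the
first so large that $\sigma^mx$ is close to $x$ on its first $m'$ blocks.

Every such $\Pi$ satisfies $d\Pi=d$, so $D$ is a union of recurrent classes of $\Pi$.
After passing to a power, $\Phi$ is idempotent, and $D$ splits into closed classes on
each of which $\Pi$ is positive.

Let $\nu$ and $\nu'$ be the restrictions of $d$ to two different classes. Both are
fixed by $\Pi$. The norm $\|(\nu-\nu')\Pi_m\|_1$ does not increase with $m$, and along
our sequence it tends to $\|\nu-\nu'\|_1=\|\nu\|_1+\|\nu'\|_1$. So it always has this
value, which means that $\nu\Pi_m$ and $\nu'\Pi_m$ have disjoint supports.

Take a large $m$ in the sequence. Then $\Pi_m$ is positive on each class, so the
support of $\nu\Pi_m$ contains the class of $\nu$. By the maximality of $D$, the
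support of $d\Pi_m$ is exactly $D$. By disjointness, $\Pi_m$ maps each class to
itself. Finally, $\Phi_m=\Phi$, and $\sigma^mx$ starts in the same monitor state as
$x$.
\end{proof}

\begin{lemma}\label{lem:anchor}
For all $c,\xi>0$ there are $\ell\ge1$ and $\theta>0$ with the following property.
Suppose that a trajectory has $\ell$ consecutive standard blocks of one type, during
which the errors are at most $\theta$ and $d_n\ge c$ on $C(s_n)$. Then these blocks
contain the loop of some reference $x$, starting at a boundary $t$ with
\[
\|d_t-d^x_0\|_1<\xi\qquad\text{and}\qquad d_t>\theta\text{ on }\Supp(d^x_0).
\]
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $\theta=1/\ell$ and $\ell\to\infty$, shifted so
that the blocks start at time $0$. A subsequence converges to an ideal trajectory. By
Lemma~\ref{lem:ref}, some shift of the limit starts with the loop of a reference $x$,
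and its initial distribution is at distance less than $\xi$ from $d^x_0$ and positive
on $\Supp(d^x_0)$. The same shift of the counterexamples then satisfies the conclusion
for large $\ell$, a contradiction.
\end{proof}

\subsection{From strategies to rounds}

Fix a counting strategy and an accepting run with a regular corridor. Suppose that,
from some time on, the errors are at most $\theta$ and $d_n\ge c$ on $C(s_n)$.
Lemma~\ref{lem:anchor} yields boundaries $t_j$ and references $x_j$, with loops
$\omega_j$ and supports $D_j$, such that $\omega_j$ ends by time $t_{j+1}$ and
$t_{j+1}-t_j\le K$. Here $K$ depends only on $\ell$, $h$ and $r$. Put
$\beta=\xi/(K|\Act|)$ and $\theta'=\theta(\beta\eta)^{2K}$.

Let $(V,Z)$ be the type of the last epoch. For a maximal end component $E$ of
$\M_{V,Z}$, let $\mu(E)$ be the probability that the agent eventually stays in $E$ at
all boundaries. By (F2), these numbers sum to $1$, and $d_{t_j}(E)\to\mu(E)$. The
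probability of being in $E$ at time $t_j$ and outside $E$ at a later boundary tends to
$0$.

\begin{lemma}\label{lem:rounds}
Suppose that $6\xi\le c\le1$ and that the errors are eventually at most $\theta'$. Let
$E_1,\dots,E_k$ be distinct maximal end components with $\mu(E_i)>\xi$ and
$\sum_i\mu(E_i)>1-c/2$. Then, for all large $j$, the tuple
\[
(s_{t_j},\,D_j\cap E_1,\dots,D_j\cap E_k)
\]
is a station, and a round leads from it to the next one, with path
$s_{t_j}\dots s_{t_{j+1}}$ and loop $\omega_{j+1}$. If $\sum_i\mu(E_i)=1$, these rounds
are recovering.
\end{lemma}

\begin{proof}
The mass outside $D_j$ at time $t_j$ is below $\xi$, so $D_j\cap E_i\ne\emptyset$ for
large $j$. Also $D_j\subseteq S(s_{t_j})$ because $x_j$ is ideal, and
$D_j\subseteq\Supp(d_{t_j})\subseteq P(s_{t_j})$. So we have a station. Write
$\omega=\omega_{j+1}$ and $F^i=D_{j+1}\cap E_i$.

\emph{(R1).} Take the flow of the actions that the strategy plays with probability at
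least $\beta$. Start it from $D_j\cap E_i$ at time $t_j$, and continue to the end of
$\omega$, which takes at most $2K$ steps. Each of its paths has probability greater
than $\theta'$ under the strategy. So, for large $j$, this flow lies in $S$ and is in
$E_i$ at every boundary. Its part up to $t_{j+1}$ is the flow (R1), and
$B^i\subseteq E_i$. The remaining part shows that $B^i\subseteq\Phi_\omega(E_i)$.

\emph{(R2).} Use the flow of $x_{j+1}$. By shortening, each of its equivalence classes
is an end component of $\M_{V,Z}$. So $F^i$ is a union of classes.

\emph{Covering.} Up to time $t_{j+1}$, the flows (R1) miss mass less than $c/2+2\xi$.
Indeed, mass less than $c/2$ starts outside the $E_i$, mass less than $\xi$ starts
outside $D_j$, and mass at most $K|\Act|\beta=\xi$ plays an omitted action. Each state
of $C$ has mass at least $c$, so these flows cover $C$. In $x_{j+1}$, the initial mass
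outside $\bigcup_i(B^i\cap F^i)$ is then less than $c/2+3\xi\le c$. So the flows (R2)
from these sets cover $C$ as well.

\emph{(R3).} Put $X^i=\Phi_\omega(E_i)$ and $A^i=\Pre_V^r(E_i)$. Then
$B^i\subseteq X^i=\Phi_\omega(X^i)$, and $X^i\subseteq A^i$ by shortening. From a
state of $A^i$ one can enter $E_i$ surely, and then reach any chosen state of $E_i$
with positive probability without leaving $E_i$ at boundaries. Shorten these
strategies and mix them. We find that every state of $A^i$ has a block strategy with
final support exactly $E_i$. So the corridor with sets $\Pre_V^{r-t}(A^i)$ in each
block is as required.

\emph{Recovery.} By Lemma~\ref{lem:regular}(iii), every state of $Z$ leads in
$\M_{V,Z}$ to a state that has positive mass at a boundary of the last epoch. If
$\sum_i\mu(E_i)=1$, the latter state has a path to some $E_i$. By shortening and the
previous paragraph, every state of $Z$ has a block strategy whose final support
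contains some $E_i$. This gives a path to $F^i$ along $\omega$.
\end{proof}

\begin{theorem}\label{th:almost}
For almost-sure winning with a tail objective and an exact condition:
\begin{enumerate}
\item (Complexity). The membership problem is PSPACE-complete. So is the existence of
a strategy satisfying a given Boolean combination of sure and almost-sure basic
objectives.
\item (Strategies). Counting strategies are sufficient, and randomization is necessary
in general.
\end{enumerate}
\end{theorem}

\begin{proof}
We claim that $\M$ is almost-sure winning if and only if there is an infinite sequence
of recovering rounds, infinitely many of them accepting, whose first monitor state is
reachable from an initial one.

Suppose that $\M$ is almost-sure winning. Lemmas~\ref{lem:sets}(c)
and~\ref{lem:regular} give a run with errors tending to $0$. Choose $\xi\le c/6$ below
all positive values $\mu(E)$, and apply Lemma~\ref{lem:rounds} to all components with
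$\mu(E)>0$. Its hypotheses hold because the distances in Lemma~\ref{lem:regular}(ii)
tend to infinity.

Conversely, let such rounds be given. Each agent draws $J\ge0$ with
$\Pr(J=j)=2^{-j-1}$, and follows the corridor $Z$ up to the first station. There, an
agent with $J=0$ draws $i$ uniformly, and joins group $i$ if it is in $D^i$. Since
$D^i\subseteq P(s)$, group $i$ has positive mass in every state of $D^i$. All other
agents are lost, and follow $Z$.

The groups play as in Lemma~\ref{lem:play}, with $\eps_j=2^{-j-2}$. In round $j$, a
lost agent with $J\le j$ that is in some $F^i$ at the end of a turn joins group $i$ and
follows (R2). The round is recovering, so with enough turns the lost mass after it is
at most $2^{-j-1}+2\eps_j$. The errors therefore tend to $0$, and
Lemma~\ref{lem:sets}(c) gives $\almost(\varphi)$. At every time, the agents with large
$J$ have followed $Z$ from the start. So the supports are the sets $P(s_n)$, and $\Xi$
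holds. This proves the claim.

A station has polynomial size. A round is verified by guessing $\pi$, $\omega$, the
flows and the corridors one position at a time. Only the first and current sets and
the reachability relations are stored. So a lasso of rounds can be found in
nondeterministic polynomial space. If $\Xi$ contains a Dirac condition, then
$\almost(\varphi)$ may be replaced by $\sure(\varphi)$, as $\varphi$ is a tail
objective, and Lemma~\ref{lem:sure} applies.

For Boolean combinations, note that $\almost(\Box T)$ is equivalent to
$\sure(\Box T)$, and $\almost(\Diamond T)$ to
$\sure(\Diamond T)\vee\almost(\Box\Diamond T)$. The same holds for the max variants.
After these replacements, guess a disjunct of the disjunctive normal form. It is the
conjunction of an exact condition and $\almost(\varphi)$ for a tail objective
$\varphi$.

Hardness holds already for $\almost(\Box\Diamond T)$~\cite{DMS19}. The example in the
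introduction shows that randomization is needed.
\end{proof}

\section{Limit-Sure Winning with Negation}

We now combine the two constructions. For a finite time, we mark the states that hold
mass bounded below independently of $\eps$. After that, groups playing rounds take
care of the sets $C$, while the rest of the population continues in $H$.

A \emph{marked vertex} is a triple $(s,B,G)$ with
$C(s)\subseteq G\subseteq B\subseteq S(s)$. It is initial if $(s,B)$ is initial and
$G\subseteq\Supp(d_0)$. An edge of $H$ carries the mark $G$ to the mark $G'$ under the
following conditions.
\begin{itemize}
\item For a step, every state of $G'$ lies in $\post(q,a)$ for some $q\in G$ and some
action $a$ with $\post(q,a)\subseteq B'$.
\item For a transfer, there is a flow in $S$ along $\omega$ from $G'$ whose relation is
an equivalence relation on $G'$. Started from $G\cap G'$, this flow covers $C$.
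Moreover, every state of $G'$ is the end of a path from $G\cap G'$ in the corridor of
$A$.
\end{itemize}
A \emph{certificate} consists of three parts.
\begin{itemize}
\item A finite marked path from an initial vertex to some $(s,B,G)$.
\item An infinite sequence of rounds, infinitely many of them accepting, from a
station $(s,D^1,\dots,D^k)$ with $D^i\subseteq G$ for all $i$.
\item An infinite path of $H$ from $(s,B)$ that accompanies the rounds. In each round
it takes steps along $\pi$ and then a transfer with loop $\omega$.
\end{itemize}

\begin{lemma}\label{lem:cert-sound}
If there is a certificate, then $\M$ is limit-sure winning.
\end{lemma}

\begin{proof}
Play the finite path as in Lemma~\ref{lem:sound}, with one change. In a transfer,
agents that start in $G\cap G'$ wait by following the flow, and agents that finish
their travel in $G'$ follow the flow afterwards. This is possible because
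$G'\subseteq A\cap B'$.

We show by induction along the path that every marked state holds mass bounded below
independently of $\eps$. Steps clearly preserve this. In a transfer, argue as in
Lemma~\ref{lem:play}. For turns $u<N_1/2$, the waiting agents provide such mass in
each state of $G\cap G'$ at the start of the turn. An agent that starts in a given
state of $G\cap G'$ departs from that same state with probability bounded below. So
each state of $G'$ is reached in the first turn of travel with probability bounded
below. This provides such mass in all of $G'$ for $u\ge N_1/2$ and at the end. The
covering condition gives the bound on $C$ within each turn.

At the end of the finite path, each agent that is not lost draws $i\in\{0,\dots,k\}$
uniformly. It joins group $i$ if $i\ge1$ and it is in $D^i$. The groups play as in
Lemma~\ref{lem:play}, and the other agents continue in $H$, with common values of
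$N_1$ and $N_2$ in each round. Choose all tolerances so that the errors stay below
$\eps$. The mass in each state of $C$ is bounded below independently of $\eps$, and
$\Xi$ holds as in Lemma~\ref{lem:sound}. We conclude by Lemma~\ref{lem:sets}(a).
\end{proof}

\begin{lemma}\label{lem:cert-complete}
If $\M$ is limit-sure winning, then there is a certificate.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:sets}(b) and~\ref{lem:regular}, there is $c\in(0,1]$ with the
following property. For all $\eps$ and $\ell$, some strategy has an accepting run with
a regular corridor, errors at most $\eps$, and $d_n\ge c$ on $C(s_n)$ for all $n$. Put
\[
b=(h+1)(|Q|+1)^2,\qquad\xi=\frac{c}{8|Q|(b+2)} .
\]
These values determine $\ell$, $\theta$, $K$ and $\theta'$ as in
Section~\ref{sec:almost}. We then take $\eps$ small. Constants in $O(\eps)$ do not
depend on $\eps$ or on the strategy.

Lemma~\ref{lem:anchor} gives a $K$-schedule with references $x_j$ and supports $D_j$.
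Take the sets $X_j,Y_j,A_j$ and the path of $H$ from Lemma~\ref{lem:back}. For small
$\eps$, the path starts in an initial vertex. Also $D_j\subseteq Y_j$, because the
states of $D_j$ have mass above $\theta$.

\emph{The marks.} Start with $\Supp(d_0)$, and along steps take the largest mark
allowed. Let $G_j$ be the mark on arrival at time $t_j$. Let $\Gamma_j$ be the set of
states reached with positive probability from $G_j\cap D_j$ by a block strategy that
ends surely in $A_j$. After the transfer, use the mark $G'_j=D_j\cap\Gamma_j$.

Recall that $A_j\subseteq\Pre_V^r(A_j)$. By shortening, $\Gamma_j$ is therefore closed
under block strategies that end surely in $A_j$. The shortened flow of $x_j$ is such a
strategy, and it leads from each state of $D_j$ to its whole class. Hence $G'_j$ is a
union of classes, and $G_j\cap G'_j=G_j\cap D_j$. Every state of $G'_j$ is reached from
this set in the corridor of $A_j$ in one block, and can return to itself in each
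further block. So it remains to check that the marks contain $C$ and that the flows
cover $C$.

\emph{Monotonicity.} Suppose that $j$ and $j+1$ have the same epoch and that
$A_j=A_{j+1}$. Every state of $G_{j+1}$ is reached from $\Gamma_j$ by a strategy that
stays in $V$ and ends surely in $X_{j+1}\subseteq A_j$. So $G_{j+1}\subseteq\Gamma_j$,
and hence $\Gamma_{j+1}\subseteq\Gamma_j$. The indices therefore split into at most $b$
intervals on which the epoch, $A_j$ and $\Gamma_j$ are all constant.

\emph{The mass outside the marks.} Let $g_j=d_{t_j}(Q\setminus\Gamma_j)$. At each step,
Lemma~\ref{lem:back}(c) shows that only mass $O(\eps)$ plays an action that can leave
the next set of the path. So between $t_j$ and $t_{j+1}$, the mass outside the mark is
at most $g_j+\xi+O(\eps)$. Before $t_0$ it is $O(\eps)$. It follows that
$g_0\le\xi+O(\eps)$ and
\[
g_{j+1}\le d_{t_{j+1}}\bigl(Q\setminus(G_{j+1}\cap D_{j+1})\bigr)\le g_j+2\xi+O(\eps).
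\]
Now let $j<k$ lie in one interval, and view the strategy as drawing a pure block
strategy at each boundary. An agent that is in $\Gamma_j$ at time $t_j$ and outside
$\Gamma_j$ at time $t_k$ has drawn one that can end outside $A_j$. After the first such
draw, the agent is outside $A_j$ at time $t_k$ with probability at least
$\eta^r\gamma$. The mass outside $A_j$ at time $t_k$ is $O(\eps)$. Hence
$g_k\le g_j+O(\eps)$, however long the interval is.

Altogether, $g_j\le2b\xi+O(\eps)$ for all $j$. So the mass outside any mark, and the
initial mass of $x_j$ outside $G_j\cap D_j$, are at most $(2b+3)\xi+O(\eps)$. For small
$\eps$, this is below $c/(4|Q|)$. Therefore the marks contain $C$, and the flows cover
$C$.

\emph{The rounds.} Apply Lemma~\ref{lem:rounds} to the components $E_i$ with
$\mu(E_i)>c/(4|Q|)$. Their total mass is at least $1-c/4$. For large $j$, each $E_i$
meets $\Gamma_j\subseteq A_j$. Since $E_i$ is an end component, it is then contained in
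$A_j$, and hence in $\Gamma_j$. So $D_j\cap E_i\subseteq G'_j$. Cut the marked path at
$(s_{t_j},Y_j,G'_j)$. The remaining path of $H$ accompanies the rounds.
\end{proof}

\begin{theorem}\label{th:limit}
For limit-sure winning with an arbitrary objective and an exact condition:
\begin{enumerate}
\item (Complexity). The membership problem is PSPACE-complete. The answer depends only
on the supports of $d_0$ and of the transitions.
\item (Strategies). Counting strategies are sufficient, and randomization is necessary
in general.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cert-sound} and~\ref{lem:cert-complete}, we must decide whether a
certificate exists. This depends only on supports. Marked vertices, stations and
vertices of $H$ have polynomial size. Edges and rounds are verified by guessing their
paths and loops one position at a time. So the search for a finite marked path
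followed by a lasso runs in nondeterministic polynomial space. Hardness holds already
for $\Diamond T$~\cite{DMS19}, and the example in the introduction needs
randomization.

It remains to allow Dirac conditions in $\Xi$. Lemma~\ref{lem:cert-sound} is
unaffected. For the converse, let the outcome be Dirac from the boundary $N$ on. Take
$N=0$ if it is always Dirac, and otherwise take $N$ after all witness times. Put
$Z_n=\Supp(d_n)$ for $n\ge N$, and define the earlier sets by the recurrence in
Lemma~\ref{lem:regular}. This corridor is good.

Schedule loops only before $N$, and start the backward construction from
$X_J=\Supp(d_N)$ at $t_J=N$. The estimates above give a marked path up to time $N$,
whose last mark is this singleton. Continue by steps with singleton sets to a monitor
state that occurs infinitely often in the run. The segments between its occurrences
give the rounds and the accompanying path, with all sets singletons.
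\end{proof}

\section{Undecidability}

The next result is a short consequence of the undecidability of the value~$1$
problem~\cite{GO10}. That problem asks whether a probabilistic automaton accepts
finite words with probability arbitrarily close to $1$. A reduction from it to weak
synchronization with blind strategies appears in~\cite{DMS12}.

\begin{theorem}\label{th:undec}
For objectives $\psi=\Box(T_1\vee\dots\vee T_k)$, the following are undecidable:
\begin{enumerate}
\item almost-sure winning for $\psi\wedge\Diamond T$;
\item almost-sure winning for $\Box\Diamond T$ under the condition $\sure(\psi)$;
\item limit-sure winning for $\Diamond T$ under the condition $\sure(\psi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a probabilistic automaton, add a letter $\sharp$ that leads from every state to
the initial state. Let the MDP have the letters as actions, and let its states record
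the state of the automaton and the last letter, initially $\sharp$. Let $T_a$ be the
set of states with last letter $a$, and let $T$ be the set of accepting states.

Both $\sure(\psi)$ and $\almost(\psi)$ hold if and only if, at each step, a single
letter is played with probability $1$. In that case, $d_n(T)$ is the acceptance
probability of the word played since the last $\sharp$. If the value is below $1$, all
three questions therefore have a negative answer. If it is $1$, take words $u_i$ whose
acceptance probabilities tend to $1$. Playing $u_1\sharp u_2\sharp\cdots$ wins in all
three cases.
\end{proof}

By contrast, Theorem~\ref{th:limit} decides limit-sure winning for
$\psi\wedge\Diamond T$ in the same MDP. Thus the value~$1$ problem becomes decidable
when, at each step, an arbitrarily small fraction of the agents may choose their own
letter.

\section{Conclusion}

Passing from a single synchronizing objective to all $\omega$-regular ones does not
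raise the complexity of limit-sure winning above PSPACE. The same holds for
almost-sure winning with tail objectives, and for Boolean combinations of the
classical objectives. The proofs rest on one observation: the regions available to
travelling agents change monotonically, so errors are amplified only a bounded number
of times.

We allow sure objectives to be mixed with either almost-sure or limit-sure ones. We
have not treated conjunctions that ask for one objective almost-surely and for another
only limit-surely. We also leave open which fixed objectives have a decidable
almost-sure problem, and whether Theorem~\ref{th:limit} extends to stochastic games.

\begin{thebibliography}{99}
\bibitem{AAOW15} S.~Akshay, T.~Antonopoulos, J.~Ouaknine, J.~Worrell. Reachability
problems for Markov chains. \emph{Inf. Process. Lett.} 115(2), 2015.
\bibitem{ANZ25} S.~Akshay, O.~Neysari, {\DH}.~\v{Z}ikeli\'c. Omega-regular verification
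and control for distributional specifications in MDPs. CONCUR 2025. arXiv:2507.04286.
\bibitem{BK08} C.~Baier, J.-P.~Katoen. \emph{Principles of Model Checking}. MIT Press,
2008.
\bibitem{BGR20} R.~Berthon, S.~Guha, J.-F.~Raskin. Mixing probabilistic and
non-probabilistic objectives in Markov decision processes. LICS 2020.
\bibitem{Bla45} D.~Blackwell. Finite non-homogeneous chains. \emph{Ann. of Math.} 46,
1945.
\bibitem{CFO20} T.~Colcombet, N.~Fijalkow, P.~Ohlmann. Controlling a random
population. FoSSaCS 2020.
\bibitem{DS66} C.~Derman, R.~Strauch. A note on memoryless rules for controlling
sequential control processes. \emph{Ann. Math. Statist.} 37, 1966.
\bibitem{Doy23} L.~Doyen. Stochastic games with synchronizing objectives.
arXiv:2202.12767, 2022.
\bibitem{DB22} L.~Doyen, M.~van den Bogaard. Bounds for synchronizing Markov decision
processes. CSR 2022. arXiv:2204.12814.
\bibitem{DMS12} L.~Doyen, T.~Massart, M.~Shirmohammadi. Infinite synchronizing words
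for probabilistic automata (Erratum). arXiv:1206.0995, 2012.
\bibitem{DMS19} L.~Doyen, T.~Massart, M.~Shirmohammadi. The complexity of
synchronizing Markov decision processes. \emph{J. Comput. Syst. Sci.} 100, 2019.
arXiv:1604.01942.
\bibitem{FGKO15} N.~Fijalkow, H.~Gimbert, E.~Kelmendi, Y.~Oualhadj. Deciding the
value~1 problem for probabilistic leaktight automata. \emph{Log. Methods Comput. Sci.}
11(2), 2015.
\bibitem{Fur81} H.~Furstenberg. \emph{Recurrence in Ergodic Theory and Combinatorial
Number Theory}. Princeton University Press, 1981.
\bibitem{GO10} H.~Gimbert, Y.~Oualhadj. Probabilistic automata on finite words:
decidable and undecidable problems. ICALP 2010.
\bibitem{KVAK10} V.~A.~Korthikanti, M.~Viswanathan, G.~Agha, Y.~Kwon. Reasoning about
MDPs as transformers of probability distributions. QEST 2010.
\bibitem{VW94} M.~Y.~Vardi, P.~Wolper. Reasoning about infinite computations.
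\emph{Inf. Comput.} 115(1), 1994.
\end{thebibliography}
\end{document}
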